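# WEIGHTED EVOLUTION APPROACH TO EMPTINESS FORMATION IN THE XXZ CHAIN AND OTHER CHARGE-CONSERVING MODELS

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the probability $P(m)$ of a ferromagnetic string of length $m$ in the XXZ chain in a magnetic field. For all $\Delta>-1$ and all fields below saturation we prove that $-\ln P(m)$ is of exact order $m\min(m,\beta)$, uniformly in the inverse temperature $\beta\ge1$ and the size of the ring. The upper bound on $P$ needs neither integrability, reflection positivity nor a sign-free basis. It holds, with an explicit constant, for every finite-range charge-conserving lattice model of spins or fermions with positive pressure. In dimension $d$ and at zero temperature it reads $\exp(-cR^{d+1})$ for a cube of side $R$. It extends to all macroscopic charge fluctuations, and becomes $\exp(-cR^{d+k+1})$ if multipole moments up to order $k$ are conserved.

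## 1. Introduction

Exact representations of correlation functions are known for many integrable chains, but they have been hard to turn into estimates at large distances. The standard test case is the Ferromagnetic String Formation Probability (FSFP), also called the emptiness formation probability,
$$P(m)=\Big\langle\prod_{j=1}^m\tfrac12(1+\sigma^z_j)\Big\rangle ,$$
for the periodic chain
$$H=\sum_{j=1}^L\big[\sigma^x_j\sigma^x_{j+1}+\sigma^y_j\sigma^y_{j+1}+\Delta(\sigma^z_j\sigma^z_{j+1}-1)\big]-h\sum_{j=1}^L\sigma^z_j .\tag{1}$$
Essler and Korepin [1] wrote the zero temperature FSFP, for $-1<\Delta\le1$, as a ratio of Fredholm determinants involving dual fields. They embedded the numerator in integrable integro-difference equations. Their aim was the behaviour at large $m$, which they left open apart from limiting cases.

Multiple integral representations [2] later led to a prediction for the Gaussian decay rate at $h=0$ [3,4]. It agrees with exact results at $\Delta=0$ [5] and $\Delta=\frac12$ [6], and has recently been recovered from hydrodynamics [7]. Abanov and Korepin [8] explained the Gaussian law, and its crossover to exponential decay at positive temperature, by an argument that does not use integrability (see also [9]). A path-integral argument for the same scaling of general charge fluctuations in any dimension is given in [10]. Away from the special points, these derivations rest on saddle point or scaling assumptions.

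The closest rigorous work is that of Crawford, Ng and Starr [11] on the spin-$\frac12$ XXZ model in zero field. In the sign convention of (1), they bound the FSFP of a cube of side $R$ by expressions of the form $\exp(-cR^d\min(R,\beta))$, from below for $-1<\Delta\le1$ and from above for $\Delta\ge0$. For the ground state of the chain they treat all $\Delta>-1$. Their upper bounds rely on reflection positivity.

Here we prove for (1), for all $\Delta>-1$ and $|h|<2(1+\Delta)$, that
$$c\,m\min(m,\beta)\ \le\ -\ln P(m)\ \le\ C\,m\min(m,\beta).\tag{2}$$
This gives the order of decay of the determinant ratio of [1] throughout the critical regime. Our main result is that the left inequality, and its analogue in $d$ dimensions, needs only locality, charge conservation and positive pressure. It therefore also covers frustrated magnets and interacting fermions. We do not determine the sharp constant at zero temperature.

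In section 2 we reduce the FSFP to free energies of local hamiltonians by means of a weight that moves in imaginary time. Exponential weights go back to Combes, Thomas and Agmon [12], and moving charge weights have been used for real-time transport in [13]. In section 3 we state and prove the large distance bounds and apply them to (1).

## 2. Reduction to Free Energies

Let us first fix the class of models. Each site $x$ of $\mathbb Z^d$ carries a $D$-dimensional space and a charge operator $n_x$ with eigenvalues in $\{0,1,\dots,\nu\}$. The eigenvalue $0$ is simple, and we call its eigenvector $|0\rangle$ the empty state. For a set $S$ we write $Q_S=\sum_{x\in S}n_x$.

The interaction is a translation invariant family of self-adjoint operators $I_X$, each acting on a set $X$ of $\ell^\infty$-diameter at most $r$, where $r\ge1$. We assume
$$[I_X,Q_X]=0 .\tag{3}$$
Fermions are allowed, provided $I_X$ and $n_x$ are even. Fields and chemical potentials are part of the interaction. By (3) the empty state of $X$ is an eigenvector of $I_X$, and we subtract a constant so that its eigenvalue is zero. We put
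$$J=\sum_{X\ni x}\|I_X\|,\qquad w=\nu(r+1)^d .$$

The hamiltonian is $H=\sum_XI_X$ on a torus $\Omega$ of side $L>2r$. The bracket $\langle\cdot\rangle$ denotes the Gibbs state at inverse temperature $\beta\ge1$. For $\beta=\infty$ it denotes any ground state, unless stated otherwise. Throughout, $A$ is a cube of side $R\le L-r$, $\Pi$ projects on the states in which $A$ is empty, and
$$P=\langle\Pi\rangle .$$
For (1) we take $n_j=\frac12(1-\sigma^z_j)$, so that $P=P(m)$ with $m=R$.

We use three standard trace inequalities [14]. Here $\|\cdot\|_a$ is the Schatten norm, $Y,Y'$ are self-adjoint, and $Z=\mathrm{Tr}\,e^{-\beta H}$.

- Hölder: $\|\prod_jM_j\|_a\le\prod_j\|M_j\|_{a_j}$ if $\sum_j1/a_j=1/a\le 1$.
- Golden–Thompson: $\mathrm{Tr}\,e^Ye^{Y'}\ge\mathrm{Tr}\,e^{Y+Y'}$.
- Peierls–Bogoliubov: $\mathrm{Tr}\,e^{-\beta H+Y}\ge Ze^{\langle Y\rangle}$.

### 2.1. Cutting the Lattice

For self-adjoint $K$ define
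$$F(K)=-\beta^{-1}\ln\mathrm{Tr}\,e^{-\beta K}.$$
For $\beta=\infty$ this means the lowest eigenvalue of $K$. We write $F_S$ when the trace runs only over the sites of $S$. The function $F$ is monotone, satisfies $|F(K)-F(K')|\le\|K-K'\|$, and is additive for operators acting on complementary sets.

Let $H_S=\sum_{X\subset S}I_X$, and let $\partial S$ be the set of sites of $S$ within distance $r$ of the complement $S^c$. A cube of side $s$ has $|\partial S|\le2drs^{d-1}$. Every term that meets both $S$ and $S^c$ contains a site of $\partial S$. Hence, for real $\lambda$,
$$\big|F(H+\lambda Q_S)-F_S(H_S+\lambda Q_S)-F_{S^c}(H_{S^c})\big|\le J|\partial S| .\tag{4}$$
The pressure is the limit $p(\lambda)=-\lim|S|^{-1}F_S(H_S+\lambda Q_S)$ along growing cubes. Cutting a large cube into translates of a fixed cube $S$, as in (4), shows that the limit exists and that
$$\big|F_S(H_S+\lambda Q_S)+p(\lambda)|S|\,\big|\le J|\partial S| .\tag{5}$$
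This also holds for cubes of side at most $L-r$ in $\Omega$, since no term inside such a cube winds around the torus.

We write $p=p(0)$, and $p_\infty$ for its value at $\beta=\infty$. Then
$$0\le p_\infty\le p\le J+\ln D .$$
The condition $p_\infty>0$ says that the ground state has lower energy density than the empty state.

### 2.2. Reduction of Correlators to Free Energies

The basic tool is the following inequality. We write $\mathrm{Re}\,M=\frac12(M+M^\dagger)$.

**Theorem:** *Let $\tau$ be finite, with $0<\tau\le\beta/2$. Let $\phi_t(x)$ be real, continuous and piecewise linear in $t\in[0,\tau]$, with $\phi_\tau=0$. Put*
$$\Phi_t=\sum_x\phi_t(x)n_x,\qquad K_t=\mathrm{Re}\big(e^{-\Phi_t}He^{\Phi_t}\big)-\dot\Phi_t .$$
*Then*
$$\ln\big\langle e^{-2\Phi_0}\big\rangle\le-2\int_0^\tau\big[F(K_t)-F(H)\big]\,dt .\tag{6}$$

To prove (6), consider $U_t=e^{-\Phi_0}e^{-tH}e^{\Phi_t}$. It satisfies $U_0=1$ and
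$$\dot U_t=-U_t\big(e^{-\Phi_t}He^{\Phi_t}-\dot\Phi_t\big)=-U_t(K_t+iM_t),$$
with $M_t$ self-adjoint. The coefficients are piecewise continuous matrices, so
$$U_\tau=\lim_{N\to\infty}\prod_{j=1}^Ne^{-sK_{js}}e^{-isM_{js}},\qquad s=\tau/N,\tag{7}$$
where $j$ increases from left to right.

Let $\beta<\infty$. Since $e^{-isM}$ is unitary,
$$\|e^{-sK}e^{-isM}\|_{\beta/s}=e^{-sF(K)} .$$
We have $e^{-\Phi_0}e^{-\beta H/2}=U_\tau e^{-(\beta/2-\tau)H}$. Apply Hölder's inequality with index $\beta/s$ for each factor in (7) and index $\beta/(\beta/2-\tau)$ for the last factor. The reciprocals of the indices sum to $\frac12$, so
$$\|e^{-\Phi_0}e^{-\beta H/2}\|_2\le\exp\Big(-\int_0^\tau F(K_t)\,dt-(\beta/2-\tau)F(H)\Big).$$
Squaring and dividing by $Z=e^{-\beta F(H)}$ gives (6).

For $\beta=\infty$, formula (7) bounds the operator norm of $U_\tau$ by $\exp(-\int_0^\tau F(K_t)dt)$. Every ground state $\psi$ satisfies $e^{-\Phi_0}\psi=e^{\tau F(H)}U_\tau\psi$, and (6) follows again. ∎

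### 2.3. Estimates for the Tilted Interaction

Charge conservation enters through the next two estimates. For $\Phi=\sum_x\phi(x)n_x$ write
$$\tilde I_X=e^{-\Phi}I_Xe^{\Phi},\qquad \tilde H_S=\sum_{X\subset S}\tilde I_X .$$
Suppose that $\sum_{x\in X}q(x)n_x$ commutes with $I_X$, and that $|\phi-q|\le a$ on $X$. We may then replace $\phi$ by $\phi-q$ in $\tilde I_X$. The spectrum of $\sum_{x\in X}(\phi-q)(x)n_x$ lies in an interval of length at most $aw$, so
$$\|\tilde I_X\|\le e^{aw}\|I_X\| .\tag{8}$$
By (3), a constant $q$ is always allowed. If $\phi$ has Lipschitz constant $\kappa$, we therefore get
$$\sum_{X\ni x}\|\tilde I_X\|\le J_\kappa:=Je^{\kappa rw},$$
however large $\phi$ itself may be.

Next, $\tilde I_X$ and its adjoint annihilate the empty state of $X$, and $Q_X\ge1$ on the orthogonal complement of that state. Hence $\mathrm{Re}\,\tilde I_X\ge-\|\tilde I_X\|Q_X$. Summing over $X$, we find that for all $S$ and all $\phi$ with Lipschitz constant $\kappa$,
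$$\mathrm{Re}\,\tilde H_S\ge-\lambda_\kappa Q_S ,\tag{9}$$
with $\lambda_\kappa=J_\kappa$. Below, $\lambda_\kappa$ may be any positive number for which (9) holds.

Finally, for $\eta\ge0$,
$$F_S(\eta Q_S)\ge-\beta^{-1}De^{-\beta\eta}|S| ,\tag{10}$$
where the right side is read as zero for $\beta=\infty$. Taking $\phi=0$ gives $H_S\ge-JQ_S$, and with (10) this shows that $p(\lambda)\le De^{-(\lambda-J)}$ for $\lambda\ge J$.

## 3. Large Distance Bounds

One of our bounds needs a further hypothesis. We call a spin model *sign-free* if there is a one-site basis of eigenvectors of $n_x$ with two properties:

- In the product basis, every $I_X$ is real and has nonpositive off-diagonal entries.
- For all nearest neighbours $x,y$ and every basis state $a$, one has $\langle a,0|e^{-I_{\{x,y\}}}|0,a\rangle>0$.

Our results are as follows. No constant depends on $R$, $L$ or $\beta$.

**(i)** *Let $\kappa>0$, $\eta\ge0$ and $v=(\lambda_\kappa+\eta)/\kappa$. For every model of section 2,*
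$$-\ln P\ \ge\ p\,\frac{R^{d+1}-(R-v\beta)_+^{d+1}}{(d+1)v}-2r(J_\kappa+2J)R^{d-1}\min\Big(\frac Rv,d\beta\Big)-DR^de^{-\beta\eta}.\tag{11}$$
*For $\beta=\infty$ the last term is absent. In particular, in every ground state,*
$$P\le\exp\Big(-\frac{p_\infty R^{d+1}}{(d+1)v}+CR^d\Big).$$

**(ii)** *For every model of section 2 and all $1\le\beta<\infty$,*
$$\big|\ln P+\beta pR^d\big|\le C\beta(\beta+\ln R)R^{d-1}.\tag{12}$$

**(iii)** *Let $k\ge0$, and suppose each $I_X$ commutes with $\sum_{x\in X}q(x)n_x$ for all polynomials $q$ of degree at most $k$. For $k=0$ this is just (3). Let $\lambda,\varrho$ be real and suppose that*
$$p-p(\lambda)-\lambda\varrho\ge g>0 .$$
*There are $c>0$ and $R_0$, depending only on the model, $k$, $\lambda$ and $g$, such that for $R\ge R_0$*
$$\mathrm{Prob}\big(\lambda Q_A\le\lambda\varrho R^d\big)\le\exp\big(-cR^d\min(R^{k+1},\beta)\big).\tag{13}$$
*If $p_\infty>0$, then $P$ obeys the bound (13), uniformly in $1\le\beta\le\infty$.*

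**(iv)** *Let the model be sign-free and let $\epsilon>0$. Let $\rho_0$ be the probability that a given site is empty. If $R^d\le(\rho_0-\epsilon)L^d$, then*
$$P\ge\exp\big(-C_\epsilon R^d\min(R,\beta)\big).\tag{14}$$
*Here $\beta=\infty$ refers to the limit of the Gibbs states.*

The leading term of (11) is the pressure times the volume of a double cone in space and imaginary time. The cone has base $A$, shrinks at speed $v$, and is cut off at times $\pm\beta/2$. This is the picture proposed in [8].

If $p_\infty>0$, formula (12) gives the exact leading term whenever $R/\beta\to\infty$. At fixed temperature this term was predicted for the Heisenberg chain in [15], and related large deviation results are proved in [16]. The point of (12) is its uniformity in $\beta$.

In (iii), $p(\lambda)$ is convex, and the equilibrium densities form the interval $[-p'(0+),-p'(0-)]$. A suitable $\lambda$ exists for every $\varrho$ outside this interval. It is positive for a deficit of charge and negative for an excess. Thus (13) with $k=0$ proves the upper bound in the scaling law of [10], for ground states at given chemical potential.

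### 3.1. Proof of (i)

Let $\delta(x)$ be the distance from $x$ to $A^c$. We choose
$$\tau=\min\Big(\frac\beta2,\frac R{2v}\Big),\qquad\phi_t(x)=\kappa\big(\min(\delta(x),v\tau)-vt\big)_+ .$$
This weight has Lipschitz constant $\kappa$ in $x$ and vanishes at $t=\tau$. For $t<\tau$ its support is $A_t=\{x:\delta(x)>vt\}$, a cube of side $R-2\lfloor vt\rfloor$. Moreover $-\dot\Phi_t=\kappa vQ_{A_t}$. The operator $\Phi_0$ vanishes on the range of $\Pi$, so $\Pi\le e^{-2\Phi_0}$.

The terms of $H$ fall into three classes. Those inside $A_t^c$ are unchanged by the tilt. Those inside $A_t$ are bounded by (9). The remaining ones have total norm at most $J_\kappa|\partial A_t|$ after the tilt. Since $\kappa v-\lambda_\kappa=\eta$,
$$K_t\ge H_{A_t^c}+\eta Q_{A_t}-J_\kappa|\partial A_t| .$$
On the other hand, (4) and (5) give
$$F(H)\le F_{A_t^c}(H_{A_t^c})-p|A_t|+2J|\partial A_t| .$$
The free energy of the exterior cancels in the difference. Using (10) we obtain
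$$F(K_t)-F(H)\ge\big(p-\beta^{-1}De^{-\beta\eta}\big)|A_t|-(J_\kappa+2J)|\partial A_t| .\tag{15}$$

It remains to integrate (15) and insert the result in (6). First,
$$2\int_0^\tau|A_t|\,dt\ge2\int_0^{\beta/2}(R-2vt)_+^d\,dt=\frac{R^{d+1}-(R-v\beta)_+^{d+1}}{(d+1)v}.\tag{16}$$
Second, $2\int_0^\tau|A_t|dt\le\beta R^d$, which accounts for the last term of (11).

Third, a site lies in $\partial A_t$ only while $vt<\delta(x)\le vt+r$, hence for a time at most $r/v$. We also have $|\partial A_t|\le2drR^{d-1}$. Therefore
$$2\int_0^\tau|\partial A_t|\,dt\le2rR^{d-1}\min(R/v,d\beta).$$
This proves (11). ∎

### 3.2. Proof of (ii)

In (11) take $\kappa=1$, $\lambda_1=J_1$ and $\eta=\beta^{-1}\ln R$. By convexity, $(R-u)_+^d\ge R^d-duR^{d-1}$ for $u\ge0$. The right side of (16) is therefore at least
$$\beta R^d-\tfrac d2v\beta^2R^{d-1},\qquad v\beta^2=J_1\beta^2+\beta\ln R .$$
The other two terms of (11) are $O(\beta R^{d-1})$. This proves one half of (12).

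For the other half, apply Jensen's inequality to an eigenbasis of $\Pi H\Pi$ in the range of $\Pi$. It gives
$$\mathrm{Tr}\,\Pi e^{-\beta H}\ge\mathrm{Tr}\,\Pi e^{-\beta\Pi H\Pi}.$$
On that range $H_A=0$, so $\Pi H\Pi\le H_{A^c}+J|\partial A|$. By (4) and (5),
$$F(H)\ge F_{A^c}(H_{A^c})-pR^d-2J|\partial A| .$$
Combining these estimates,
$$-\ln P\le\beta\big(pR^d+3J|\partial A|\big),\tag{17}$$
which completes the proof. ∎

### 3.3. Proof of (iii)

Put $b=(e^w+1)J+|\lambda|\nu$, and fix $0<\epsilon<1/5$ with $10db\epsilon\le g/4$. Choose a smooth function $0\le f\le1$ on $\mathbb R^d$ that vanishes outside $[\epsilon,1-\epsilon]^d$ and equals $1$ on $[2\epsilon,1-2\epsilon]^d$.

Let $A=\{1,\dots,R\}^d$ with $\epsilon R\ge r+1$. Let $Y$ be the set of $x\in A$ with $f(x/R)\ne1$. Then $|Y|\le5d\epsilon R^d$. We take
$$\phi_t(x)=\lambda(\tau-t)f(x/R)\ \text{ on }A,\qquad\phi_t=0\ \text{ on }A^c,\qquad\tau=\min(\beta/2,\theta R^{k+1}),$$
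with $\theta>0$ chosen below.

If $\phi_t$ is constant on $X$, then $\tilde I_X=I_X$. Otherwise $X$ lies in $A$ and meets $Y$. In that case, by Taylor's theorem, $\phi_t$ differs on $X$ from a polynomial of degree at most $k$ by no more than $|\lambda|\tau C_fR^{-k-1}$. The constant $C_f$ depends only on $f$, $k$ and $r$. We choose $\theta=1/(|\lambda|C_f)$, so that (8) applies with $a=1$.

We also have $\|\sum_{x\in A}f(x/R)n_x-Q_A\|\le\nu|Y|$. It follows that
$$K_t\ge H+\lambda Q_A-b|Y| .$$
By (4) and (5),
$$F(K_t)-F(H)\ge\big(p-p(\lambda)\big)R^d-4J|\partial A|-b|Y| .$$

The operators $\Phi_0$ and $Q_A$ commute. On the event in (13) we have $\Phi_0\le\tau(\lambda\varrho R^d+b|Y|)$. Markov's inequality and (6) now give
$$\ln\mathrm{Prob}\big(\lambda Q_A\le\lambda\varrho R^d\big)\le-2\tau\big(gR^d-2b|Y|-4J|\partial A|\big).$$
Here $2b|Y|\le gR^d/4$, and $4J|\partial A|\le gR^d/4$ for large $R$. The right side is then at most $-\tau gR^d$, which proves (13).

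For the last assertion, take $\varrho=0$ and $g=p_\infty/2$, and choose $\lambda>J$ with $De^{-(\lambda-J)}\le g$. By the remark after (10), the hypothesis holds for all $\beta\ge1$. The event in (13) is then $Q_A=0$. ∎

### 3.4. Proof of (iv)

As in [11], we modify the evolution in a space-time box of size $R$. We do so with matrix inequalities rather than a loop representation. It suffices to treat $\beta<\infty$, since the case $\beta=\infty$ follows by taking the limit with $\epsilon/2$ in place of $\epsilon$.

Let $B\supset A$ be a cube of side $\ell=\min\big(L,\lceil(2/\epsilon)^{1/d}R\rceil\big)$, and put $\tau=2d\ell$. If $\beta<2\tau$, then (14) follows from (17). So assume $\beta\ge2\tau$.

*There is room for the displaced charge.* Call a configuration in $B$ good if it has at least $R^d$ empty sites. Let $G$ project on the good configurations and put $g=\langle G\rangle$. By translation invariance the mean number of empty sites in $B$ is $\rho_0|B|$, so $\rho_0|B|\le R^d+g|B|$. The choice of $\ell$ gives $R^d\le(\rho_0-\epsilon/2)|B|$. Hence $g\ge\epsilon/2$.

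*Emptying the cube.* We use a theorem of Alon, Chung and Graham [17]. Let $rt$ be the least number of rounds, each consisting of swaps along disjoint edges, that suffices to realize every permutation of the vertices of a graph. Then $rt\le\ell$ for a path with $\ell$ vertices, and $rt(\Gamma\times\Gamma')\le2\,rt(\Gamma)+rt(\Gamma')$. Thus $\tau$ rounds suffice for $B$.

For each good configuration $\sigma$, choose a permutation that carries $R^d$ empty sites onto $A$, and route it in this way. Perform only those swaps in which exactly one of the two sites is empty. The pattern of empty sites evolves as if all swaps were performed. The final configuration $\sigma'$ is therefore empty on $A$. Let $S$ be the matrix on $B$ that maps each good $|\sigma\rangle$ to $|\sigma'\rangle$ and the other basis vectors to zero.

Write $\succeq$ for entrywise inequality. Suppose $K$ and $K'$ have nonpositive off-diagonal entries, and the diagonal entries of $K'$ are at most $c$. Then
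$$e^{-K-K'}\succeq e^{-c}e^{-K}\succeq0 ,$$
as one sees by adding a large constant to both exponents and expanding in power series. For a set $\mathcal M$ of disjoint edges in $B$ this gives
$$e^{-H}\succeq e^{-J|B|}\Big(\prod_{X\in\mathcal M}e^{-I_X}\Big)e^{-H_{B^c}} .$$
Let $\gamma\in(0,1]$ be a lower bound for the matrix elements in the definition of a sign-free model. Applying the last inequality in each of the $\tau$ rounds, we get
$$\Pi e^{-\tau H}\succeq a\,S\,e^{-\tau H_{B^c}},\qquad a=(\gamma e^{-J})^{\tau|B|}.$$
For any matrix $M\succeq0$ we have $\|SM\|_2\ge\|GM\|_2$. Indeed, each entry of $GM$ contributes to exactly one entry of $SM$, and all contributions are nonnegative. Taking $M=e^{-\tau H_{B^c}}e^{-(\beta/2-\tau)H}$, we find
$$ZP=\|\Pi e^{-\beta H/2}\|_2^2\ \ge\ a^2\,\mathrm{Tr}\big(G\,e^{-2\tau H_{B^c}}e^{-(\beta-2\tau)H}\big).\tag{18}$$

*Restoring the interaction.* Put $u=2\tau J|B|$, so that $2\tau\|H-H_{B^c}\|\le u$. Let $\mu>0$. The operator $G$ commutes with $H_{B^c}$. The Golden–Thompson and Peierls–Bogoliubov inequalities give
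$$\mathrm{Tr}\big(e^{-\mu(1-G)}e^{-2\tau H_{B^c}}e^{-(\beta-2\tau)H}\big)\ge Ze^{-u-\mu(1-g)} .$$
Hölder's inequality gives
$$\mathrm{Tr}\big(e^{-2\tau H_{B^c}}e^{-(\beta-2\tau)H}\big)\le Ze^{u}.$$
Now use the operator inequality $G\ge e^{-\mu(1-G)}-e^{-\mu}$, and choose $\mu=(2u+\ln2)/g$. The trace in (18) is then at least
$$Z\big(2e^{u-\mu}-e^{u-\mu}\big)\ge Ze^{-\mu}.$$
Hence $-\ln P\le\mu-2\ln a$. Since $g\ge\epsilon/2$ and $\tau|B|=2d\ell^{d+1}$, this is at most $C_\epsilon R^{d+1}$. ∎

### 3.5. Application to the XXZ Chain

Up to a constant, (1) has the site terms $2hn_j$ and the bond terms
$$2(\sigma^+_j\sigma^-_{j+1}+\sigma^-_j\sigma^+_{j+1})-2\Delta(n_j-n_{j+1})^2 .$$
Let $\Delta>-1$, $h_c=2(1+\Delta)$ and $|h|<h_c$. Negative $h$ describes strings that point against the field.

A product state with density $\varrho$ of down spins and alternating transverse components has energy $-2h_c\varrho(1-\varrho)+2h\varrho$ per site. Minimizing over $\varrho$ gives
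$$p_\infty\ge\frac{(h_c-h)^2}{2h_c}>0 .$$
The exact value of $p_\infty$ is given by the Bethe Ansatz [18].

In the real part of a tilted bond term, the hopping is multiplied by $\cosh(\phi(j)-\phi(j+1))$. That real part is therefore at least $-2(\cosh\kappa+\Delta)(n_j+n_{j+1})$. So (9) holds with $\lambda_\kappa=4\cosh\kappa+4\Delta-2h$. By (i), for every ground state and all $m<L$,
$$P(m)\le\exp\Big(-\frac{p_\infty}{2v}\,m^2+Cm\Big),\qquad v=\min_{\kappa>0}\frac{4\cosh\kappa+4\Delta-2h}{\kappa}.\tag{19}$$

For even $L$, conjugation by $\sigma^z$ on every second site reverses the sign of the hopping. This makes the model sign-free and does not change $P(m)$. Statements (iii) and (iv) then prove (2) for all $1\le\beta\le\infty$ and
$$m_0\le m\le(P(1)-\epsilon)L .$$

This range of $m$ is essentially optimal, because a nondegenerate ground state contains exactly $P(1)L$ up spins. It also grows linearly with $L$. Indeed, (iii) for the spin-reversed chain bounds the probability of $R_0$ consecutive down spins by a constant less than $1$, so $P(1)$ stays away from zero. All the bounds thus pass to the thermodynamic limit considered in [1].

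The same computation applies on even tori in dimension $d$, with $h_c=2d(1+\Delta)$. It gives both bounds of order $R^d\min(R,\beta)$ for all $\Delta>-1$ and $|h|<h_c$. At $h=0$ this includes the ranges of $\Delta$ that were left open in [11].

Statements (i)–(iii) also apply to models with a sign problem. For the Hubbard model in any dimension and at any coupling, a spin-polarized Fermi sea shows that $p_\infty>0$ once the chemical potential lies above the bottom of the band. The ground state probability of a hole of side $R$ is then at most $\exp(-cR^{d+1})$.

None of the three hypotheses of positive pressure, charge conservation and a sign-free basis can simply be dropped:

- At $\Delta=-1$ and $h=0$ one has $p_\infty=0$, and there are product ground states with exponentially decaying $P(m)$.
- The anisotropic XY chain violates (3), and its FSFP decays exponentially [19].
- In the Majumdar–Ghosh chain no three adjacent spins have total spin $\frac32$ in a ground state. Hence $P(3)=0$, and (14) cannot hold for all models.

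What remains open here is the sharp constant when $\beta$ is of order $R$ or larger. For the isotropic chain in zero field, $p_\infty=4\ln2$, and the choice $\kappa=\frac32$ gives $v<9$. The coefficient of $m^2$ in (19) then exceeds $0.15$, while the value predicted in [3,4] is about $0.51$. Inequality (6) allows other weights than the cone used above, but we have not optimized over them.
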